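\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]

\def\D{\mathcal{D}}
\def\B{\mathcal{B}}
\def\F{\mathbb{F}}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AGL}{AGL}

\begin{document}

\title[$S(3,6,42)$ from the affine plane of order $3$]
{A Steiner system $S(3,6,42)$\\ from the affine plane of order $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short computer-free proof that a Steiner system $S(3,6,42)$
exists, a result first obtained computationally by Kiermaier,
Kr\v{c}adinac, and Wassermann.

The points of their design are interpreted as $18$ oriented points and
$24$ parabolas of the affine plane of order~$3$. Triples of one kind are
handled by choosing coordinates and completing squares. All other triples
are handled by writing down the ten blocks through a single pair.
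\end{abstract}

\maketitle

\section{Introduction}

Many small Steiner systems are best understood through a geometry from
which they can be built. A \emph{Steiner system} $S(t,k,n)$ is a pair
$\D=(X,\B)$, where $X$ is an $n$-set and $\B$ is a collection of
$k$-subsets of~$X$, the \emph{blocks}, covering each $t$-subset of~$X$
exactly once. A general reference is~\cite{BJL99}.

For fixed $t$ and~$k$, such systems exist for all sufficiently large~$n$
satisfying the divisibility conditions~\cite{PK14, GKLO23}, but small
parameters require individual constructions. For $t=3$ and $k=6$, the
classical examples on $22$ and $26$ points appear in Witt's
paper~\cite{EW38}. The next admissible number of points is~$42$. This case
was settled in 2025 by Kiermaier, Kr\v{c}adinac, and
Wassermann~\cite[Theorem~2.3]{KKW25}, who extended an $S(2,5,41)$ by a
variant of the Kramer-Mesner method~\cite{KM76}. Their proof lists two
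permutations and seven base blocks. Its verification is a computation left
to the reader: the permutations generate a group of order~$432$, the base
blocks develop into $574$ blocks, and these must cover each of the
$11\,480$ triples once. We are not aware of another proof.

Our aim is a proof that can be read in full without a computer. It is
noted in~\cite{KKW25} that the group is isomorphic to $\AGL(2,3)$, and that
this points to a link with the affine plane $\AG(2,3)$. We supply this
link. The design is the one from~\cite{KKW25}, and our seven types of
blocks were obtained by translating the base blocks given there. What is
new is the geometric model and the argument, which uses only linear algebra
over~$\F_3$ and one table of ten blocks. Proofs in a similar spirit were
given for $S(5,6,12)$ by Havlicek~\cite{HH13}, using quadratic forms on
$\PG(2,3)$, and by Havlicek and Lenz~\cite{HL01}.

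In Section~\ref{sec2}, we define the points and the blocks and count them.
In Section~\ref{sec3}, we show that they form an $S(3,6,42)$
(Theorem~\ref{main}). Section~\ref{sec4}, which is not needed for the
existence proof, identifies the result with the design of~\cite{KKW25}.

\section{Oriented points and parabolas}\label{sec2}

All coordinates and coefficients are in $\F_3=\{0,1,2\}$. The
\emph{direction} of a nonconstant affine function $\AG(2,3)\to\F_3$ is the
parallel class of its level lines. There are four directions, and each
determines its function up to sign and an additive constant. A
\emph{frame} is a pair $(u,v)$ of such functions with different
directions, that is, an affine coordinate system. Frames correspond to
ordered triangles, so there are $9\cdot 8\cdot 6=432$ of them.

Two frames have the same \emph{orientation} if the coordinate change
between them has determinant~$1$. An \emph{oriented point} is a point of
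the plane together with one of the two orientations. Relative to a given
frame, $ab^+$ denotes the point with coordinates $(a,b)$ and the
orientation of that frame, and $ab^-$ denotes the same point with the
other orientation.

A \emph{parabola} is a function $u^2+v$, where $(u,v)$ is a frame,
\emph{taken modulo additive constants}. Equations between parabolas are
always read in this sense. Since $2=-1$, squares are expanded by the rule
\begin{equation}\label{rule}
(u+c)^2=u^2-cu \qquad (c\in\F_3).
\end{equation}
Thus, in any fixed frame $(x,y)$, the parabolas are the functions
$\ell^2+m$, where $\ell\in\{x,\,y,\,x+y,\,x-y\}$ and $m$ is one of the six
linear forms in $x,y$ that are not multiples of~$\ell$. These $24$
parabolas are distinct, because $1,x,y,x^2,xy,y^2$ are linearly
independent functions. In particular, $u^2+v$ determines the direction
of~$u$, which we call its \emph{axis}.

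We can complete the square with respect to any nonconstant affine
function~$v$ whose direction is not the axis of the parabola~$f$:
\begin{equation}\label{square}
f=u^2+\varepsilon v \quad
\text{for some affine function $u$ and some $\varepsilon\in\{1,-1\}$.}
\end{equation}
Indeed, if $f=p^2+q$ for a frame $(p,q)$, then $q=ap+\varepsilon v+c$ with
$\varepsilon\ne0$, and we take $u=p-a$.

Let $X$ consist of the $18$ oriented points and the $24$ parabolas. For
every frame $(u,v)$, put $w=1-u-v$ and define the following $6$-subsets
of~$X$. Oriented points are written relative to $(u,v)$, and $\pm$ means
that both signs are included.
\begin{align*}
B_1(u,v)&=\{00^\pm,\ 10^\pm,\ 20^\pm\},\\
B_2(u,v)&=\{12^+,\ 21^+,\ 11^-,\ 22^-,\ u^2\pm v\},\\
B_3(u,v)&=\{00^+,\ 10^+,\ 01^+,\ u^2+v,\ v^2+w,\ w^2+u\},\\
B_4(u,v)&=\{12^+,\ 22^-,\ (u\pm1)^2+v,\ (u\pm v)^2-v\},\\
B_5(u,v)&=\{00^\pm,\ u^2\pm v,\ v^2\pm u\},\\
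B_6(u,v)&=\{(u+av)^2\pm v \mid a\in\F_3\},\\
B_7(u,v)&=\{(u+a)^2\pm v \mid a\in\F_3\}.
\end{align*}
Let $\B$ be the set of all these blocks.

A block of type $B_1$ consists of the oriented points on a line, and a
block of type $B_7$ of the parabolas with a given axis. Hence there are
$12$ and $4$ of these, respectively. For the other types, the frames in
Table~\ref{tab1} all give the same block. To see this, note that changing
the sign of one coordinate reverses the orientation, while passing from
$(u,v)$ to $(v,w)$ preserves it and permutes $u,v,w$ cyclically. Therefore
\begin{equation}\label{count}
\lvert\B\rvert\le 12+108+144+216+54+36+4=574.
\end{equation}

\begin{table}[ht]
\begin{tabular}{clr}
\hline
Type & Frames giving the same block & Blocks, at most\\
\hline
$B_2$ & $(\pm u,\pm v)$ & $432/4=108$\\
$B_3$ & $(u,v)$, $(v,w)$, $(w,u)$ & $432/3=144$\\
$B_4$ & $(\pm u,v)$ & $432/2=216$\\
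$B_5$ & $(\pm u,\pm v)$, $(\pm v,\pm u)$ & $432/8=54$\\
$B_6$ & $(\pm u+cv,\pm v)$, $c\in\F_3$ & $432/12=36$\\
\hline
\end{tabular}
\vskip 4mm
\caption{Counting the blocks. All signs are independent.}\label{tab1}
\end{table}

\section{Covering the triples}\label{sec3}

The definition of $\B$ treats all frames alike. When looking for a block
through a given triple, we may therefore work in a frame adapted to that
triple.

\begin{theorem}\label{main}
The pair $\D=(X,\B)$ is a Steiner system $S(3,6,42)$.
\end{theorem}

\begin{proof}
We have $574\binom{6}{3}=11\,480=\binom{42}{3}$. By~\eqref{count}, it is
enough to show that every $3$-subset $T\subset X$ lies in \emph{at least}
one block.

\medskip
\noindent\emph{Case 1: $T$ consists of oriented points.}
If the underlying points lie on a line, in particular if two of them
coincide, then $T$ lies in a block of type~$B_1$. Otherwise they form a
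triangle. If the three orientations agree, choose a frame in which the
vertices are $00$, $10$, $01$. If only two agree, place these two vertices
at $12$, $21$ and the third at~$11$. Interchanging the coordinates
preserves either arrangement and reverses all signs. We may thus assume
that $T$ is $\{00^+,10^+,01^+\}$ or $\{12^+,21^+,11^-\}$, so it lies in a
block of type $B_3$ or~$B_2$.

\medskip
\noindent\emph{Case 2: $T=\{f,g,h\}$ consists of parabolas.}
If all three have the same axis, then $T$ lies in a block of type~$B_7$.

Suppose that there are exactly two axes, with $f$ and $g$ sharing one.
Take a frame $(x,y)$ in which $x$ has this direction and $y$ has the
direction of the axis of~$h$. By~\eqref{square}, after adding a constant
to~$y$ and adjusting the sign of~$x$, we have
\[
f=(x+a)^2+\delta y,\qquad g=(x+b)^2+\varepsilon y,\qquad h=y^2+x
\]
with $\delta,\varepsilon\in\{1,-1\}$. We are still free to add a constant
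to~$x$ and to change the sign of~$y$. If $a=b$, we make $a=b=0$ and get
$T\subset B_5(x,y)$. If $a\ne b$, we make $\{a,b\}=\{1,-1\}$, say $a=1$,
and then $\delta=1$. With $d=y-x$, rule~\eqref{rule} gives
\[
f=x^2+d,\qquad h=(y-1)^2-d,\qquad
g=\begin{cases}(x+1)^2+d & \text{if } \varepsilon=1,\\
x^2-d & \text{if } \varepsilon=-1.\end{cases}
\]
Hence $T$ lies in $B_4(x-1,d)$ or in $B_6(x,d-1)$, respectively; in both
frames $u+v=y-1$.

Suppose now that there are three axes, and let $d$ be an affine function
with the fourth direction. Complete the three squares with respect to~$d$.
Two of the three signs agree, so after renaming the parabolas and possibly
replacing $d$ by~$-d$,
\[
f=x^2+d,\qquad g=y^2+d,\qquad h=z^2+\varepsilon d
\]
for affine functions $x,y,z$ with different directions. If the lines
$x=0$, $y=0$, $z=0$ have a common point, add a constant to~$d$ so that it
vanishes there. Then $T\subset B_6(x,d)$. Otherwise $z=ax+by+c$ with
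$a,b,c$ all nonzero, and we can choose the signs of $x,y,z$ so that
$z=1-x-y$. The fourth direction is now that of $y-x$. Interchanging $f$
and~$g$ if necessary, we may take $d=y-x$.
\begin{itemize}
\item If $\varepsilon=1$, then $T\subset B_3(x+1,y+1)$. Here $w=z+1$, and
by~\eqref{rule} the parabolas of this block are $x^2+(y-x)$, $y^2+(z-y)$,
and $z^2+(x-z)$. Each bracket equals $d$ up to a constant.
\item If $\varepsilon=-1$, then $T\subset B_4(x+y,x-y)$. Here $u+v=-x$,
$u-v=-y$, $u-1=-z$, and $v=-d$.
\end{itemize}

\medskip
\noindent\emph{Case 3: $T$ contains an oriented point $P$ and a
parabola~$f$.}
Write $f=x^2+y$ with $x$ and $y$ vanishing at~$P$; this is the expression
$\ell^2+m$ in any frame with origin at~$P$. Replacing $x$ by $-x$ if
necessary, we give the frame $(x,y)$ the orientation of~$P$. So in every
instance of this case we may assume
\[
P=00^+,\qquad f=x^2+y.
\]
Table~\ref{tab2} lists ten blocks through $P$ and~$f$, with their other
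four elements written in the frame $(x,y)$.

\begin{table}[ht]
\footnotesize
\setlength{\tabcolsep}{3pt}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cc|cccc}
\hline
 & \multicolumn{2}{c|}{Points} & \multicolumn{4}{c}{Parabolas}\\
Block & $+$ & $-$ & $x^2$ & $y^2$ & $(x+y)^2$ & $(x-y)^2$\\
\hline
$B_2(x+1,x+y-1)$ & $11$ & $02,12$ & $x-y$ & & & \\
$B_2(x-1,y-x+1)$ & $20$ & $01,22$ & $-x-y$ & & & \\
$B_3(x,y)$ & $01,10$ & & & $-x-y$ & $y-x$ & \\
$B_3(x+1,x+y)$ & $21,22$ & & & & $x-y$ & $x$\\
$B_3(x,y+1)$ & $02,12$ & & & $y-x$ & $x$ & \\
$B_4(x+1,y-1)$ & & $10$ & $x+y$ & & $-y$ & $x+y$\\
$B_4(x+1,y-x-1)$ & & $11$ & $y-x$ & $x-y$ & $y$ & \\
$B_4(y-x+1,-y-1)$ & & $20$ & & & $-x$ & $-x,\,-y$\\
$B_4(x-y+1,-x-y-1)$ & & $21$ & & $x+y$ & & $y,\,-x-y$\\
$B_5(x,y)$ & & $00$ & $-y$ & $x,\,-x$ & & \\
\hline
Number of entries & $8$ & $9$ & $5$ & $6$ & $6$ & $6$\\
\hline
\end{tabular}
\vskip 4mm
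\caption{The blocks through $00^+$ and $x^2+y$. An entry $m$ in the column
headed $\ell^2$ stands for $\ell^2+m$.}\label{tab2}
\end{table}

Each row is a substitution into the definition of the block,
using~\eqref{rule}. All ten frames have the orientation of $(x,y)$, so the
signs of oriented points carry over unchanged. For example, take
$B_4(u,v)$ with $u=x+1$ and $v=y-1$. Its oriented points $12^+$ and $22^-$
become $00^+$ and $10^-$ in the frame $(x,y)$, and its parabolas are
\begin{align*}
(u-1)^2+v&=x^2+y, & (u+v)^2-v&=(x+y)^2-y,\\
(u+1)^2+v&=x^2+x+y, & (u-v)^2-v&=(x-y)^2+x+y.
\end{align*}
No column of the table has a repeated entry, so the $40$ entries are all
the elements of $X\setminus\{P,f\}$. One of them is the third element
of~$T$, and its row gives a block containing~$T$.
\end{proof}

\section{Comparing with the original construction}\label{sec4}

An affine permutation $\gamma$ of the plane acts on functions by
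$f\mapsto f\circ\gamma^{-1}$, and hence on frames, orientations, and
parabolas. In this way $\AGL(2,3)$ acts on~$\D$ by automorphisms. It is
transitive on frames, so the seven types of blocks are its orbits on~$\B$.

To recover the notation of~\cite{KKW25}, fix a frame $(x,y)$. Reading
$a,b\in\{0,1,2\}$ as integers, give $ab^+$ the number $1+a+3b$ and $ab^-$
the number $10+a+3b$. Number the parabolas as in Table~\ref{tab3}.

\begin{table}[ht]
\small
\begin{tabular}{cc|cccccc}
\hline
Numbers & $\ell$ & \multicolumn{6}{c}{$m$, in order}\\
\hline
$19$--$24$ & $x$ & $y-x$ & $y$ & $x+y$ & $x-y$ & $-x-y$ & $-y$\\
$25$--$30$ & $x-y$ & $x$ & $-x-y$ & $y$ & $-y$ & $x+y$ & $-x$\\
$31$--$36$ & $x+y$ & $x-y$ & $-x$ & $y$ & $-y$ & $x$ & $y-x$\\
$37$--$42$ & $y$ & $-x$ & $y-x$ & $-x-y$ & $x$ & $x+y$ & $x-y$\\
\hline
\end{tabular}
\vskip 4mm
\caption{A numbering of the parabolas $\ell^2+m$.}\label{tab3}
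\end{table}

The affine maps $(a,b)\mapsto(1-a-b,a)$ and $(a,b)\mapsto(a,-b)$ then
induce the permutations $\alpha$ and $\beta$
of~\cite[Theorem~2.3]{KKW25}. The seven base blocks, in the order printed
there, are
\begin{gather*}
B_1(x,y),\quad B_3(x,y),\quad B_2(x+y+1,-x-1),\quad B_5(x,x-y),\\
B_4(x+1,y-1),\quad B_7(x,y),\quad B_6(x,x-y).
\end{gather*}
Every block of that design is therefore a block of~$\D$. Both designs have
$574$ blocks, so they coincide.

Finally, the two point orbits of unequal size, described as unusual
in~\cite{KKW25}, are what makes the proof short. Since $18\cdot24=432$,
the normal form in Case~3 says that $\AGL(2,3)$ is sharply transitive on
the pairs formed by an oriented point and a parabola. This is why the ten
blocks of Table~\ref{tab2} account for all $8640$ triples meeting both
orbits.

\end{document}
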